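\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\oti}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\qau}{U_q(H_1,H_2,X^\pm)}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\low}[3]{\begin{pmatrix}#1&0\\ #2&#3\end{pmatrix}}

\title{The Alexander-Conway Universal R-matrix\\ as a $2\times2$ Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Majid and Rodr\'\i guez-Plaza
that the non-standard quantum group $\qau$ is quasitriangular. We write
its universal R-matrix as a group-like element times a triangular
$2\times2$ matrix. One of Drinfeld's axioms then restates the
definition of the coproduct, the intertwining axiom comes down to one
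identity between triangular matrices, and a symmetry supplies the rest.
We also give a matrix proof of the same authors' superization theorem
for FRT bialgebras.
\end{abstract}

\section{Introduction}
\label{intro}

The solution of the quantum Yang-Baxter equation behind the
Alexander-Conway polynomial leads, through the FRT construction
\cite{FRT}, to an ordinary Hopf algebra whose root vectors square to
zero \cite{JGW}. Majid and Rodr\'\i guez-Plaza announced its universal
R-matrix $\CR$ in \cite{MR0} and proved the formula in
\cite[Section 2]{MR}. They also explained its relation to $U_qgl(1|1)$
by superization.

Their proof splits $\CR$ into a Cartan factor and a unipotent factor.
For the intertwining axiom they move the coproduct of a root vector
through each factor in turn. For a coproduct axiom they factorize the
coproduct of each factor in the tensor cube and reorder the result. The
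other root vector and the other coproduct axiom need analogous
computations. Sartori \cite{Sar} follows the same plan for the R-matrix
of $U_qgl(1|1)$ from \cite{KT}. There are also routes through duality,
by the quantum double \cite{Dri} or the universal $T$-matrix \cite{CJ},
in which one must first construct a Hopf pairing and dual bases.

In Section~\ref{quasi} we treat $\CR$ in one piece. Its second leg lies
in a Borel subalgebra which, since its root vector squares to zero,
multiplies like an algebra of triangular $2\times2$ matrices. In these
terms $\CR$ is a group-like element times $\bigl(\begin{smallmatrix}
K&0\\E&1\end{smallmatrix}\bigr)$. The computation in the tensor cube
disappears, because the first coproduct axiom now says only that
$\Delta K=K\oti K$ and $\Delta E=E\oti K+1\oti E$. Intertwining for one
root vector is the single matrix identity (\ref{key}), whose entries
are relations of the algebra. An involution gives the remaining axioms.
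We use no duality, basis theorem or passage to a superalgebra, and $q$
need not be generic.

The idea reverses a familiar one. Evaluating one leg of a universal
R-matrix in a representation produces the FRT matrices
$\mathbf{l}^\pm$ \cite{FRT,Ma}, and such matrices with a continuous
parameter appear in the coloured FRT construction, for example in
\cite{BM}. Our observation is that here one such matrix, with its
parameter left free, determines $\CR$ and can be used to prove the
axioms. The normalization of the generators is the usual one for
quantum $sl(2)$ at a fourth root of unity, as in \cite{KP}, and the
involution is the standard Chevalley one.

In Section~\ref{super} we turn to the other theorem of \cite{MR}, on
the superization of FRT bialgebras. There we keep the isomorphism of
\cite{MR} and shorten only its verification. The two sections are
independent, and neither assumes a result of \cite{MR}.

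\section{Matrix form of the quasitriangular structure on $\qau$}
\label{quasi}

We first recall the Hopf algebra. Let $q=e^\hbar$ with
$\hbar\in\mathbb{C}$ and $q^2\neq1$, as the relations below require.
Put
\[
H=(H_1,H_2),\qquad \alpha=(2,-2),\qquad
K_1=q^{H_1/2},\qquad K_2=e^{i\pi H_2/2}q^{H_2/2}.
\]

\begin{defn}[\cite{MR}]
The Hopf algebra $U=\qau$ is generated by $X^\pm$ and the commutative
algebra of functions $\phi(H)$, with
\[
\phi(H)X^\pm=X^\pm\phi(H\pm\alpha),\quad (X^\pm)^2=0,\quad
[X^+,X^-]=\frac{K_1K_2-K_1^{-1}K_2^{-1}}{q-q^{-1}}.
\]
Its coproduct is given by $\Delta\phi(H)=\phi(H\oti1+1\oti H)$ and
\[
\Delta X^+=X^+\oti K_1+K_2^{-1}\oti X^+,\qquad
\Delta X^-=X^-\oti K_2+K_1^{-1}\oti X^-.
\]
\end{defn}

Exponentials are handled formally in \cite{MR}, and what follows can be
read in that way. To be definite, we let $\phi$ range over entire
functions. Likewise $U^{\oti n}$ is generated by $n$ commuting copies
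of $X^\pm$ and the entire functions of $n$ copies of $H$, with the
above relations in each copy. The R-matrix is then an actual element of
$U^{\oti2}$, and it acts on any tensor product of two weight modules.

Write $\Delta'$ for the opposite coproduct. A universal R-matrix
\cite{Dri} is an invertible $\CR\in U^{\oti2}$ such that
\begin{gather}
\CR\,\Delta(x)=\Delta'(x)\,\CR\qquad\text{for all }x\in U,
\label{inter}\\
(\Delta\oti\id)\CR=\CR_{13}\CR_{23},\qquad
(\id\oti\Delta)\CR=\CR_{13}\CR_{12}.
\label{hex}
\end{gather}

\begin{thm}[Majid and Rodr\'\i guez-Plaza]
\label{main}
With $E=K_2X^+$ and $F=K_2^{-1}X^-$, the element
\[
\CR=e^{-\frac{i\pi}{4}H_2\oti H_2}\,
q^{\frac14(H_1\oti H_1-H_2\oti H_2)}
\bigl(1\oti1+(1-q^2)\,E\oti F\bigr)
\]
is a universal R-matrix for $\qau$.
\end{thm}

\begin{proof}
Put $K=K_1K_2$ and $Y=(1-q^2)F$. Then $E$ and $Y$ shift $H$ as $X^+$
and $X^-$ do. Since $EF=-q^{-1}X^+X^-$ and $FE=-q^{-1}X^-X^+$, the rest
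of the definition of $U$ is equivalent to
\begin{gather}
E^2=Y^2=0,\qquad EY+K^{-1}=YE+K,\label{rel}\\
\Delta E=E\oti K+1\oti E,\qquad \Delta Y=Y\oti1+K^{-1}\oti Y.
\label{cop}
\end{gather}
We have $\CR=D\,(1+E\oti Y)$, where $D$ is the symmetric bicharacter
\[
D(\lambda,\mu)=e^{-i\pi\lambda_2\mu_2/4}\,
q^{(\lambda_1\mu_1-\lambda_2\mu_2)/4}
\]
evaluated on the two copies of $H$. Regarding $K$ as a function, we
have $K(\mu)=D(\alpha,\mu)$ and $K(\alpha)=-1$, so $KY=-YK$. The
element $\CR$ is invertible because $(E\oti Y)^2=0$. It obeys
(\ref{inter}) for $x=\phi(H)$ because $E$ and $Y$ have opposite
weights.

\medskip\noindent
(i) \emph{Passage to matrices.}
In $U^{\oti n}$, let $\mu$ and $y$ be the copies of $H$ and $Y$ in the
last factor. Let $a,b,a',b'$ belong to $U^{\oti(n-1)}$, with functions
allowed to depend also on a central parameter $\mu$. Inside
$U^{\oti n}$ we have $y\,a(\mu)=a(\mu+\alpha)\,y$ and $y^2=0$, so
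\[
(a+by)(a'+b'y)=aa'+\bigl(b\,a'(\mu+\alpha)+ab'\bigr)y.
\]
This says that
\[
\low{a(\mu+\alpha)}{b(\mu)}{a(\mu)}\longmapsto a+by
\]
is an algebra homomorphism. It therefore suffices to prove identities
for these matrices, in which $\mu$ is just a scalar parameter. For
$\CR$ we have $a=\gamma$ and $b=\gamma E$, where $\gamma=D(H,\mu)$ is
group-like. As $D(H,\mu+\alpha)=\gamma K$, the matrix of $\CR$ is
\begin{equation}
M=\gamma\low{K}{E}{1}.
\label{M}
\end{equation}

\medskip\noindent
(ii) \emph{The first coproduct axiom.}
The matrices of $(\Delta\oti\id)\CR$ and $\CR_{13}\CR_{23}$ have
entries $\Delta M^i{}_j$ and $\sum_kM^i{}_k\oti M^k{}_j$. These agree,
since $\gamma$ and $K$ are group-like and $\Delta E=E\oti K+1\oti E$.

\medskip\noindent
(iii) \emph{Intertwining for $Y$.}
We have $\gamma Y\gamma^{-1}=K(\mu)^{-1}Y$ and
$K(\mu+\alpha)=-K(\mu)$. So the matrices of $\Delta Y$ and of
$\Delta'Y=Y\oti K^{-1}+1\oti Y$ are
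\[
\low{Y}{K^{-1}}{Y}\qquad\text{and}\qquad
\gamma\low{-Y}{1}{Y}\gamma^{-1}.
\]
After cancelling $\gamma$, axiom (\ref{inter}) for $x=Y$ becomes
\begin{equation}
\low{K}{E}{1}\low{Y}{K^{-1}}{Y}=\low{-Y}{1}{Y}\low{K}{E}{1}.
\label{key}
\end{equation}
Its entries read $KY=-YK$, $EY+K^{-1}=K+YE$ and $Y=Y$, all of which
hold.

\medskip\noindent
(iv) \emph{Symmetry.}
Exchanging $E$ with $Y$ and $H$ with $-H$ preserves the shift relations
and (\ref{rel}). Let $\omega$ be the algebra automorphism of
$U^{\oti n}$ which does this in each factor and reverses the order of
the factors. It exchanges the two formulae (\ref{cop}), so it commutes
with $\Delta$ and $\Delta'$, and
$\omega\circ(\Delta\oti\id)=(\id\oti\Delta)\circ\omega$. It fixes $D$
and $E\oti Y$, hence $\CR$. In the cube it therefore fixes $\CR_{13}$
and sends $\CR_{23}$ to $\CR_{12}$. Thus $\omega$ turns (ii) into the
second equation of (\ref{hex}), and (iii) into (\ref{inter}) for $x=E$.
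Since $E$, $Y$ and the $\phi(H)$ generate $U$, the proof is complete.
\end{proof}

Formula (\ref{M}) also shows where $\CR$ comes from. At $\mu=(0,2)$ we
find
\[
\gamma=K_2^{-1},\qquad M=\low{K_1}{X^+}{K_2^{-1}}.
\]
Up to a rescaling of $X^+$, this is the matrix $\mathbf{l}^+$ from
which $U$ is constructed in \cite{MR}. Other values of $\mu$ change
only the group-like factor in front, so the universal R-matrix is
essentially the FRT ansatz itself.

\section{Matrix form of the connection of $A(R)$ with super $A(\und R)$}
\label{super}

We recall the setting of \cite[Sections 3 and 4]{MR}. A solution
$R\in M_N\oti M_N$ of the quantum Yang-Baxter equation is
\emph{superizable} for a grading $p(i)\in\{0,1\}$ if
$R^a{}_c{}^b{}_d=0$ unless $p(a)+p(b)\equiv p(c)+p(d)$ modulo $2$. The
FRT bialgebra $A(R)$ has a matrix $\vt$ of generators, with
$R\vt_1\vt_2=\vt_2\vt_1R$, $\Delta\vt=\vt\oti\vt$ and
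$\varepsilon(\vt)=\id$.

We collect signs in the customary way (see for instance \cite{LS}), in
the diagonal matrix $Z\in M_N\oti M_N$ with entries $(-1)^{p(a)p(b)}$.
The super R-matrix of $R$ is $\und R=ZR$. The super-bialgebra
$A(\und R)$ has generators $u^i{}_j$ of degree $p(i)+p(j)$, the matrix
coproduct and counit, and relations
\[
Z\und R\,\vu_1Z\vu_2=\vu_2Z\vu_1\,\und RZ.
\]
The entries of this equation are the signed relations of \cite{MR}.
Since $Z^2=1$, it is equivalent to
\begin{equation}
R\,\vu_1Z\vu_2Z=\vu_2Z\vu_1Z\,R.
\label{sFRT}
\end{equation}

For either algebra, the extension by $\mathbb{Z}_2$ adjoins an even
group-like $g$ with $g^2=1$, conjugation by which multiplies the
$(i,j)$ generator by $(-1)^{p(i)+p(j)}$. Degrees are then given by
$gxg=(-1)^{|x|}x$. The \emph{superization} of a bialgebra containing
such a $g$ has the same algebra and counit, and the coproduct
\[
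\und\Delta x=\sum x_{(1)}g^{|x_{(2)}|}\oti x_{(2)}.
\]

\begin{thm}[Majid and Rodr\'\i guez-Plaza]
If $R$ is superizable, then $A(R)\rtimes\mathbb{Z}_2$ is a bialgebra
whose superization is isomorphic to the super-bialgebra
$A(\und R)\rtimes\mathbb{Z}_2$.
\end{thm}

\begin{proof}
(i) Superizability makes each entry of $R\vt_1\vt_2-\vt_2\vt_1R$
homogeneous. The coproduct and counit of $A(R)$ preserve total degree.
Hence $x\mapsto(-1)^{|x|}x$ is a bialgebra involution of $A(R)$, and
the semidirect product is a bialgebra.

\medskip\noindent
(ii) For the moment impose only the relations involving $g$. Put
$G=\mathrm{diag}(g^{p(i)})$ and $\vu=\vt G$. This change of generators
is its own inverse and preserves the relations with $g$, which give
$G_1\vu_2=Z\vu_2Z\,G_1$ and $G_2\vu_1=Z\vu_1Z\,G_2$. The matrix
$G_1G_2=G_2G_1=\mathrm{diag}(g^{p(a)+p(b)})$ commutes with $R$ by
superizability. Substituting $\vt=\vu G$, we obtain
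\[
R\vt_1\vt_2-\vt_2\vt_1R=
\bigl(R\,\vu_1Z\vu_2Z-\vu_2Z\vu_1Z\,R\bigr)\,G_1G_2.
\]
As $G_1G_2$ is invertible, the FRT relations are equivalent to
(\ref{sFRT}). This identifies the two algebras.

\medskip\noindent
(iii) The map $x\oti z\mapsto xg^{|z|}\oti z$ is a homomorphism from
the ordinary tensor square to the graded one, because
$g^{|z|}x'=(-1)^{|z||x'|}x'g^{|z|}$. So $\und\Delta$ is multiplicative,
and we need only compute it on generators. We have
$\und\Delta g=g\oti g$, while
$\Delta u^i{}_j=\sum_kt^i{}_k\,g^{p(j)}\oti u^k{}_j$ gives
\[
\und\Delta u^i{}_j=\sum_kt^i{}_k\,g^{p(k)}\oti u^k{}_j
=\sum_ku^i{}_k\oti u^k{}_j.
\]
Together with $\varepsilon(\vu)=\id$ and $\varepsilon(g)=1$, this is
the coalgebra structure of $A(\und R)\rtimes\mathbb{Z}_2$.
\end{proof}

\end{document}
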